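\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\s}{\mathfrak S}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\nest}{\sqsubseteq}
\newcommand{\propnest}{\sqsubset}
\newcommand{\trans}{\pitchfork}
\newcommand{\gate}{\mathfrak g}
\newcommand{\D}{\mathsf D}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}

\title{Relative Hyperbolicity in Arbitrary Hierarchy Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

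\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for a hierarchically hyperbolic space to be relatively hyperbolic. The condition extends Russell's isolated orthogonality. It can be tested in any hierarchy structure, and it requires neither a group action nor the bounded domain dichotomy. We also prove that a hierarchically hyperbolic group is hyperbolic relative to a finite family of subgroups exactly when the family is almost malnormal, is strongly quasiconvex, and contains every $\Z^2$ up to conjugacy. Finally, we show that strongly quasiconvex subgroups of hierarchically hyperbolic groups are hierarchically hyperbolic groups. This removes the hypothesis of clean containers from Russell's characterization.
\end{abstract}

\maketitle

\section{Introduction}

Relative hyperbolicity and hierarchical hyperbolicity both describe spaces that are negatively curved away from certain regions. In a \emph{relatively hyperbolic space} \cite{Farb,Bow,DS} these regions, the peripheral subsets, may have any geometry but must have bounded overlaps. In a \emph{hierarchically hyperbolic space} (HHS) \cite{BHS1,BHS2} the regions are products and may overlap a great deal, as they do in mapping class groups and right-angled Artin groups.

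An HHS $(\X,\s)$ has a projection to a hyperbolic space $CW$ for each \emph{domain} $W\in\s$. Two domains are nested, orthogonal, or transverse, and the orthogonal pairs account for the products in $\X$. If $U$ is transverse to $W$ or properly nested in $W$, then the position of $U$ as seen from $W$ is recorded by a bounded set $\rho^U_W\subseteq CW$, called a relative projection.

Russell \cite[Theorem 1.1]{Rus} proved that $\X$ is relatively hyperbolic under two hypotheses. The first is the \emph{bounded domain dichotomy}: those $CW$ that are bounded are uniformly bounded. The second is \emph{isolated orthogonality}: there is a set $\mc I$ of non-maximal domains such that each orthogonal pair is nested in a member of $\mc I$, and no domain is nested in two members. He obtained a converse for hierarchically hyperbolic groups (HHGs) with clean containers, at the cost of changing the structure. Russell and Vokes later characterized relative hyperbolicity for hierarchical graphs of multicurves \cite{RV}. The closest general result is due to Abbott, Behrstock, and Russell \cite[Theorem 1.1]{ABR2}. They recognize a peripheral structure on an HHG from its limit sets in the HHS boundary, given that the candidate subgroups are hierarchically quasiconvex.

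Our main result is a characterization that holds for every structure on every HHS. Call a domain \emph{large} if its hyperbolic space has diameter above a chosen threshold. An \emph{isolating system} is a family of disjoint sets of large domains, called \emph{blocks}, such that orthogonal large domains share a block and the relative projections of different blocks have uniformly bounded overlap. A block \emph{fills} if, in every large domain outside it, the convex hull of its relative projections is uniformly dense. Definition \ref{defn:system} gives the precise conditions, which involve only the relations on $\s$, the spaces $CW$, and the sets $\rho^U_W$.

\begin{thm}[Characterization of relatively hyperbolic HHSs]\label{thm:main}
Let $(\X,\s)$ be any hierarchically hyperbolic space. Then $\X$ is relatively hyperbolic if and only if $\s$ has an isolating system in which no block fills.
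\end{thm}

The proof constructs a peripheral subset from each block. It also shows that, once the constants are fixed, there is a canonical system to test, and that the canonical systems refine every peripheral structure on $\X$. The results extend to relative HHSs, where the spaces $CW$ of minimal domains need not be hyperbolic; see Theorems \ref{thm:sufficient} and \ref{thm:necessary}.

Isolated orthogonality is the special case in which each block consists of the large domains nested in one member of $\mc I$. We thus obtain a common strengthening of Theorems 1.1 and 1.5 of \cite{Rus}, with no bounded domain dichotomy.

\begin{cor}[Isolated orthogonality without regularity]\label{cor:intro_isolated}
Let $(\X,\s)$ be a relative HHS whose large domains have isolated orthogonality. Then $\X$ is hyperbolic relative to a family of standard product regions.
\end{cor}

Corollary \ref{cor:isolated} identifies the family. Unlike isolated orthogonality, the condition in Theorem \ref{thm:main} has a metric part, and this cannot be avoided. In Proposition \ref{prop:example} we give two HHGs whose index sets have isomorphic relations and the same unbounded domains, although only one of the groups is relatively hyperbolic.

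For an HHG, the canonical systems are partitions $\mc A_L$, for $L\geq 0$, of the set of unbounded domains that are orthogonal to some unbounded domain.

\begin{thm}[Characterization of relatively hyperbolic HHGs]\label{thm:groups}
Let $(G,\s)$ be an HHG that is not hyperbolic. The following are equivalent.
\begin{enumerate}[(i)]
\item $G$ is relatively hyperbolic.
\item For some $L$, the partition $\mc A_L$ has more than one block.
\item $G$ has an HHG structure with isolated orthogonality whose maximal domain is unbounded.
\end{enumerate}
For every $L$, the group $G$ permutes the blocks of $\mc A_L$ with finitely many orbits and is hyperbolic relative to the stabilizers of orbit representatives. If $G$ is hyperbolic relative to a finite family $\mc H$, then for all large $L$ each of these stabilizers is conjugate into a member of $\mc H$.
\end{thm}

The same methods describe all peripheral structures on an HHG in terms that do not mention the hierarchy.

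\begin{thm}[Peripheral structures of HHGs]\label{thm:algebraic}
An HHG $G$ is hyperbolic relative to a finite family of subgroups $\mc H$ if and only if $\mc H$ is almost malnormal, each member of $\mc H$ is strongly quasiconvex, and every $\Z^2$ subgroup of $G$ is conjugate into a member of $\mc H$.
\end{thm}

Genevois proved the analogous statement for virtually compact special groups, with convex-cocompactness in place of strong quasiconvexity \cite{Gen2}. The case $\mc H=\emptyset$ is the flat closing theorem of Azuelos and Hagen \cite{AH}. Other precedents for our results are the isolated flats theorem of Hruska and Kleiner \cite{HK}, the cubical criteria of Behrstock and Hagen \cite{BH} and of Genevois \cite[Theorem 5.2]{Gen1}, and the canonical peripheral structures on Coxeter groups in \cite{BHSC}.

Condition (iii) of Theorem \ref{thm:groups} removes the clean containers hypothesis from \cite[Corollary 1.2]{Rus}. A structure with isolated orthogonality is also built in \cite{ABR2}, but it is a $G$--HHS structure, which may have infinitely many orbits of bounded domains. That loss comes from the maximization procedure of Abbott, Behrstock, and Durham \cite{ABD}: as explained in \cite[Section 3]{ABR1}, their argument does not control the orbits of the domains it adds. We show that maximization can be done with finitely many orbits, and deduce the following.

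\begin{thm}[Strongly quasiconvex subgroups are HHGs]\label{thm:morse}
Every strongly quasiconvex subgroup of an HHG is an HHG. In particular, a relatively hyperbolic group is an HHG if and only if all of its peripheral subgroups are.
\end{thm}

The ``if'' direction of the last sentence is due to Behrstock, Hagen, and Sisto \cite[Section 9]{BHS2}.

Section \ref{sec:background} collects background. Section \ref{sec:gates} proves our main tool, a criterion for relative hyperbolicity in terms of gate maps. Its proof takes place in asymptotic cones and does not use the results of \cite{Rus}. Theorem \ref{thm:main} and Corollary \ref{cor:intro_isolated} are proved in Section \ref{sec:systems}, and the results on groups in Section \ref{sec:groups}. Section \ref{sec:example} contains the example.

\section{Background}\label{sec:background}

We replace each quasi-geodesic space by a quasi-isometric graph when convenient. A constant is \emph{uniform} if it depends only on the ambient structure and on constants already fixed. We write $a\lesssim b$ if $a\leq Cb+C$ for a uniform $C$.

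\subsection{Relative Hyperbolicity}

We use the definition of Dru\c tu and Sapir \cite{DS}. By \cite[Theorem 1.1]{Sis1}, it is equivalent to the definition by horoballs used in \cite{Rus}.

\begin{defn}[Relatively hyperbolic space]
Let $\mc P$ be a family of subsets of a geodesic space $X$. A \emph{piece} of an asymptotic cone of $X$ is a non-empty ultralimit of a sequence in $\mc P$. The space $X$ is \emph{hyperbolic relative to $\mc P$} if the following hold in every asymptotic cone.
\begin{itemize}
\item The pieces are closed and geodesic.
\item Pieces whose sequences differ almost everywhere share at most one point.
\item Every non-trivial simple geodesic triangle lies in a piece.
\end{itemize}
We call $X$ \emph{relatively hyperbolic} if this holds for a family with no coarsely dense member.
\end{defn}

A group is hyperbolic relative to a finite family of subgroups if its Cayley graph is hyperbolic relative to their cosets. Such a family is almost malnormal, and every virtually $\Z^2$ subgroup is conjugate into one of its members. Each member is also \emph{strongly quasiconvex}: quasi-geodesics with endpoints on it stay within a distance of it that depends only on their constants. See \cite{DS,Osin} for these facts.

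\begin{lem}[{\cite[Section 1.1, Lemma 2.3, Theorem 2.14]{Sis2}}]\label{lem:sisto}
Let $X$ be hyperbolic relative to $\mc P$, and let $p_Q$ be a closest point projection onto $Q\in\mc P$, up to an error of $1$. The maps $p_Q$ are uniformly coarsely Lipschitz, and $p_Q(Q')$ is uniformly bounded for $Q'\neq Q$. Every $(\lambda,\lambda)$--quasi-geodesic from a point $y$ to $\mc N_R(Q)$ passes within a distance of $p_Q(y)$ that is bounded in terms of $\lambda$ and $R$.
\end{lem}

For a subset $Z$ of a geodesic space, $\hull(Z)$ is the union of all geodesics with endpoints in $Z$. In a hyperbolic space, the closest point projection $r$ onto $\hull(Z)$ has the following standard properties, where $c$ depends only on the hyperbolicity constant.
\begin{enumerate}
\item[(H1)] $d(rp,rq)\leq d(p,q)+c$.
\item[(H2)] If $d(rp,rq)>c$, then $d(p,q)\geq d(p,rp)+d(rp,rq)+d(rq,q)-c$.
\item[(H3)] If $m$ lies on a geodesic from $p$ to $q$, then $d(rp,rm)\leq d(rp,rq)+c$.
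\end{enumerate}

\subsection{Hierarchically Hyperbolic Spaces}

For bounded sets $a,b\subseteq CW$ we put $d_W(a,b)=\diam(a\cup b)$, and inside $d_W$ we write $x$ for $\pi_W(x)$. When an argument needs a point of $\pi_W(x)$ or of $\rho^U_W$ we choose any one; this affects only uniform constants.

\begin{defn}[{Relative HHS; \cite[Sections 1.3 and 6]{BHS2}}]
A \emph{relative HHS structure} on $\X$ consists of a constant $E\geq1$, a set $\s$ of domains, and geodesic \emph{shadow spaces} $CW$ for $W\in\s$, with the following properties.
\begin{enumerate}[(i)]
\item \textbf{Projections.} There are $(E,E)$--coarsely Lipschitz, $E$--coarsely onto maps $\pi_W$ from $\X$ to the non-empty subsets of $CW$ of diameter at most $E$.
\item \textbf{Relations.} Nesting $\nest$ is a partial order on $\s$ with a largest element and chains of bounded length; $\propnest$ denotes proper nesting. Orthogonality $\perp$ is a symmetric relation between incomparable domains, and $U\nest V\perp W$ implies $U\perp W$. All other incomparable pairs are transverse, written $\trans$. When $U\trans W$ or $U\propnest W$, a non-empty set $\rho^U_W\subseteq CW$ of diameter at most $E$ is \emph{defined}.
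\item \textbf{Hyperbolicity.} The set $\s^{rel}$ of domains whose shadow spaces are not $E$--hyperbolic consists of $\nest$--minimal domains.
\item \textbf{Consistency.} If $V\trans W$, then $\min\{d_V(x,\rho^W_V),d_W(x,\rho^V_W)\}\leq E$ for all $x$. If $U\nest V$, then $d_W(\rho^U_W,\rho^V_W)\leq E$ whenever both sets are defined.
\item \textbf{Bounded geodesic image.} If $V\propnest W$ and $d_V(x,y)>E$, then every geodesic from $\pi_W(x)$ to $\pi_W(y)$ meets $\mc N_E(\rho^V_W)$.
\item \textbf{Partial realization.} Given pairwise orthogonal $V_i$ and points $p_i\in CV_i$, there is $x\in\X$ with $d_{V_i}(x,p_i)\leq E$, and with $d_W(x,\rho^{V_i}_W)\leq E$ whenever $\rho^{V_i}_W$ is defined.
\item \textbf{Containers.} If $U\nest W$, then the domains that are nested in $W$ and orthogonal to $U$, if there are any, are all nested in a single $W'\propnest W$.
\item \textbf{Large links.} Given $W$, $x$, and $y$, there are at most $Ed_W(x,y)+E$ domains $V_i\propnest W$ such that each $U\propnest W$ with $d_U(x,y)>E$ is nested in some $V_i$.
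\item \textbf{Uniqueness.} The distance $d(x,y)$ is bounded in terms of $\sup_W d_W(x,y)$.
\end{enumerate}
If $\s^{rel}=\emptyset$, this is an \emph{HHS structure}.
\end{defn}

We write $\s_U$ and $\s_U^\perp$ for the sets of domains nested in $U$ and orthogonal to $U$. A domain is \emph{unbounded} if its shadow space is. Pairwise orthogonal sets have cardinality at most a uniform constant $N$ \cite[Lemma 2.1]{BHS2}.

\begin{thm}[{\cite[Theorems 3.1, 6.10, 6.11]{BHS2}}]\label{thm:tools}
Let $(\X,\s)$ be a relative HHS.
\begin{enumerate}[(i)]
\item \emph{(Realization.)} Let $\kappa\geq0$, and let points $b_W\in CW$ satisfy the following.
\begin{itemize}
\item If $V\trans W$, then $\min\{d_V(b_V,\rho^W_V),d_W(b_W,\rho^V_W)\}\leq\kappa$.
\item If $V\propnest W$ and $d_W(b_W,\rho^V_W)>\kappa$, then $d_V(w,b_V)\leq\kappa$ for all $w\in\X$ with $d_W(w,b_W)\leq E$.
\end{itemize}
Then there is $x\in\X$ for which $\sup_W d_W(x,b_W)$ is bounded in terms of $\kappa$.
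\item \emph{(Distance formula.)} There is $\sigma_0\geq 1$ such that, for each $\sigma\geq\sigma_0$, the distance $d(x,y)$ agrees with the sum of those $d_W(x,y)$ that are at least $\sigma$, up to additive and multiplicative errors depending on $\sigma$.
\item \emph{(Hierarchy paths.)} Any two points are joined by a uniform quasi-geodesic whose projection to each $CW$ is a uniform unparameterized quasi-geodesic.
\end{enumerate}
\end{thm}

The second condition in (i) is the usual consistency condition for nested domains, written out with the downward relative projections of \cite[Proposition 1.11]{BHS2}. We mostly use the distance formula in the following form.

\begin{lem}[Comparison]\label{lem:compare}
If $d_W(a,b)\leq Cd_W(x,y)+C$ for all $W$, then $d(a,b)\lesssim d(x,y)$, with constants depending on $C\geq 1$.
\end{lem}

\begin{proof}
If $d_W(a,b)\geq C\sigma_0+C$, then $d_W(x,y)\geq\sigma_0$ and $d_W(a,b)\leq 2Cd_W(x,y)$. Apply the distance formula with these two thresholds.
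\end{proof}

An \emph{HHG structure} on a finitely generated group $G$ is an HHS structure on $G$ with an action of $G$ on $\s$ that preserves the relations and has finitely many orbits. The action comes with isometries $CW\to C(gW)$ that are compatible with composition, projections, and relative projections. By \cite[Section 2.1]{DHS}, we may assume that $g\pi_W(x)=\pi_{gW}(gx)$ and $g\rho^U_W=\rho^{gU}_{gW}$. Every HHG has the bounded domain dichotomy.

\subsection{Standard Product Regions}\label{subsec:products}

The \emph{standard product region} of $U$ is
\[P_U=\{x\in\X: d_W(x,\rho^U_W)\leq E\text{ whenever $\rho^U_W$ is defined}\}.\]
By partial realization, $\pi_U(P_U)$ is $E$--dense in $CU$, and so is $\pi_U(P_U\cap P_V)$ when $U\perp V$. After enlarging $E$ once, we also have the following; see \cite[Construction 5.10, Proposition 5.11]{BHS2} and \cite[Section 2.4]{Rus}.
\begin{enumerate}
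\item[(P1)] For $x,y\in\X$ there is a point $\phi_U(x,y)\in P_U$ whose projection to $CW$ is within $E$ of $\pi_W(x)$ if $W\nest U$, and within $E$ of $\pi_W(y)$ if $W\perp U$.
\item[(P2)] $P_U$ is uniformly quasi-isometric to a product $F\times F'$ of connected graphs, where $\diam CU\lesssim\diam F$ and $\diam CV\lesssim\diam F'$ for all $V\perp U$.
\end{enumerate}

\section{Contracting Gates and Relative Hyperbolicity}\label{sec:gates}

Fix a relative HHS $(\X,\s)$. It is convenient to treat a non-hyperbolic domain as if it were orthogonal to itself.

\begin{defn}[Linked and large domains]
Domains $U$ and $V$ are \emph{linked}, written $U\bowtie V$, if $U\perp V$ or $U=V\in\s^{rel}$. Given $K\geq0$, a domain $W$ is \emph{$K$--large} if $\diam CW>K$. We write $\s(K)$ for the set of $K$--large domains that are linked to some $K$--large domain.
\end{defn}

The goal of this section is the following criterion.

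\begin{thm}[Gate criterion]\label{thm:gates}
Let $\mc P$ be a family of subsets of $\X$. Suppose there are constants $K,D$ and maps $\gate_Q\colon\X\to Q$, for $Q\in\mc P$, with the following properties.
\begin{enumerate}
\item[(G1)] $\gate_Q$ is $(D,D)$--coarsely Lipschitz and moves each point of $Q$ at most $D$.
\item[(G2)] If $d(\gate_Qz,\gate_Qz')>D$, then $d(z,\gate_Qz)\leq Dd(z,z')+D$.
\item[(G3)] $\diam\gate_Q(Q')\leq D$ whenever $Q'\neq Q$.
\item[(G4)] For each $V\in\s(K)$ there is $Q\in\mc P$ such that $d_U(x,\gate_Qx)\leq D$ for all $x\in\X$ and all $K$--large $U\bowtie V$.
\end{enumerate}
Then $\X$ is hyperbolic relative to $\mc P$.
\end{thm}

\subsection{Gates onto hulls}

We need a version of the gates and hull retractions of \cite[Sections 5 and 6]{BHS2}. Let $Z\subseteq\X$ be non-empty. \emph{Retractions for $Z$}, with constant $C$, are maps $r_W\colon CW\to CW$ such that
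\begin{enumerate}
\item[(R1)] $d(r_Wp,r_Wq)\leq d(p,q)+C$;
\item[(R2)] $r_W$ moves each point of $\pi_W(Z)$ at most $C$;
\item[(R3)] $\diam r_W(CW)\leq\diam\pi_W(Z)+C$.
\end{enumerate}
For $W\notin\s^{rel}$, we always take $r_W$ to be the closest point projection onto $\hull(\pi_W(Z))$, which has these properties for a uniform $C$. Uniform constants in this subsection may depend on $C$, but not on $Z$.

\begin{lem}[Existence of gates]\label{lem:gate}
Given retractions for $Z$, there is a map $\gate\colon\X\to\X$, called the \emph{gate}, such that $d_W(\gate x,r_W\pi_W(x))$ is uniformly bounded. The gate is uniformly coarsely Lipschitz and moves the points of $Z$ a uniformly bounded distance.
\end{lem}

\begin{proof}
Fix $x$ and put $b_W=r_W\pi_W(x)$. By (R1)--(R3), a point $p\in CW$ is within $3R+2C$ of $b_W$ in each of the following situations:
\begin{enumerate}
\item[($\alpha$)] all of $\pi_W(Z)$ is within $R$ of $p$;
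\item[($\beta$)] $\pi_W(x)$ and $\pi_W(z)$ are within $R$ of $p$ for some $z\in Z$.
\end{enumerate}
We use this to check the hypotheses of realization.

Let $V\trans W$. By consistency and symmetry, we may assume $d_V(x,\rho^W_V)\leq E$. If some $z\in Z$ has $d_V(z,\rho^W_V)\leq E$, then ($\beta$) holds at $\rho^W_V$. Otherwise consistency shows that ($\alpha$) holds at $\rho^V_W$.

Let $V\propnest W$, so that $CW$ is hyperbolic. Suppose $b_W$ is far from $\rho^V_W$ in terms of $E$, and let $d_W(w,b_W)\leq E$. The point $b_W$ cuts a geodesic with endpoints in $\pi_W(Z)$ into two parts, and $\rho^V_W$ is far from one of them. Bounded geodesic image therefore gives $z\in Z$ with $d_V(w,z)\leq E$. If $d_V(w,x)\leq E$, then ($\beta$) holds at $\pi_V(w)$. If not, then $\rho^V_W$ is uniformly close to a point on a geodesic from $\pi_W(x)$ to its closest point projection $b_W$. That point is far from $b_W$, and hence far from $\hull(\pi_W(Z))$. Bounded geodesic image now gives $\diam\pi_V(Z)\leq E$, so ($\alpha$) holds at $\pi_V(w)$.

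Let $\gate x$ realize $(b_W)$. The remaining claims follow from (R1), (R2), and Lemma \ref{lem:compare}.
\end{proof}

The next lemma is a form of the contraction argument that originates in work of Behrstock \cite{Beh} and was developed for HHSs in \cite{ABD,RST}.

\begin{lem}\label{lem:key}
There is a uniform $M$ such that, if $d_U(\gate z,\gate z')>M$ and $V$ is not linked to $U$, then $d_V(z,\gate z)\lesssim d_V(z,z')$.
\end{lem}

\begin{proof}
For $M$ large, (R1) and (R3) give $d_U(z,z')>2E$ and points $u,u'\in Z$ with $d_U(u,u')>2E$. There are four cases.

Suppose $V\trans U$. By consistency, one of $z,z'$ and one of $u,u'$ project within $E$ of $\rho^U_V$. Thus $\pi_V(z)$ is within $d_V(z,z')+2E$ of $\pi_V(Z)$, and the claim follows from (R1) and (R2).

Suppose $U\propnest V$. Geodesics from $\pi_V(z)$ to $\pi_V(z')$ and from $\pi_V(u)$ to $\pi_V(u')$ both meet $\mc N_E(\rho^U_V)$. Hence the distance from $\pi_V(z)$ to $\hull(\pi_V(Z))$ is $\lesssim d_V(z,z')$, which is the claim.

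Suppose $V=U$. Then $U\notin\s^{rel}$, since $V$ is not linked to $U$, and the claim follows from (H2).

Suppose $V\propnest U$. By (H1) and (H3), for $M$ large a geodesic from $\pi_U(z)$ to $\pi_U(\gate z)$ is far from a geodesic from $\pi_U(z')$ to $\pi_U(\gate z')$. One of them therefore misses $\mc N_E(\rho^V_U)$, so $d_V(z,\gate z)\leq E$ or $d_V(z',\gate z')\leq E$. In the second case, (R1) gives
\[d_V(z,\gate z)\leq d_V(z,z')+E+d_V(\gate z',\gate z)\lesssim d_V(z,z').\qedhere\]
\end{proof}

\begin{cor}[Contraction]\label{cor:contract}
Suppose there is $B$ such that $d_V(x,\gate x)\leq B$ for all $x$ whenever $V\bowtie U$ and $\diam\pi_U(\gate\X)>B$. Then $\gate$ satisfies \emph{(G2)}, with $D$ depending on $B$ and uniform constants.
\end{cor}

\begin{proof}
If $d(\gate z,\gate z')$ is large, then uniqueness gives $U$ with $d_U(\gate z,\gate z')>\max\{M,B\}$. We have $d_V(z,\gate z)\lesssim d_V(z,z')$ by hypothesis when $V\bowtie U$, and by Lemma \ref{lem:key} otherwise. Apply Lemma \ref{lem:compare}.
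\end{proof}

\subsection{Proof of the gate criterion}

Assume (G1)--(G4), and define
\[\Delta(x,y)=\sup_{Q\in\mc P}d(\gate_Qx,\gate_Qy),\]
with $\Delta=0$ if $\mc P$ is empty. This is finite by (G1). We first show that the hull of two points is contracting at scales above $\Delta$.

\begin{lem}\label{lem:interval}
For all $x,y\in\X$ there is a uniformly coarsely Lipschitz map $h\colon\X\to\X$ that moves $x$ and $y$ a uniformly bounded distance, has $\diam h(\X)\lesssim d(x,y)$, and satisfies
\[d(hz,hz')\lesssim\Delta(x,y)\quad\text{or}\quad d(z,hz)\lesssim d(z,z')\]
for each pair $z,z'\in\X$.
\end{lem}

\begin{proof}
For $W\in\s^{rel}$, choose a geodesic $\gamma\colon[0,\ell]\to CW$ from $\pi_W(x)$ to $\pi_W(y)$, and set $r_W(p)=\gamma(\min\{d(\gamma(0),p),\ell\})$. This gives retractions for $Z=\{x,y\}$ with a uniform constant. Let $h$ be their gate. By (R3), we have $d_W(hz,hz')\lesssim d_W(x,y)$ for all $W$, so $\diam h(\X)\lesssim d(x,y)$.

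Take $M\geq K$ in Lemma \ref{lem:key}, and let $\mc U=\{U:d_U(hz,hz')>M\}$. Every member of $\mc U$ is $K$--large. If $\mc U$ is empty, then $d(hz,hz')$ is uniformly bounded, so assume it is not.

Suppose some $K$--large $V$ is linked to every member of $\mc U$. Then $V\in\s(K)$, and we take $Q$ as in (G4). For $U\in\mc U$ we have
\[d_U(hz,hz')\lesssim d_U(x,y)\leq d_U(\gate_Qx,\gate_Qy)+2D,\]
and for all other $U$ the left side is at most $M$. Lemma \ref{lem:compare} gives the first alternative.

Otherwise, Lemma \ref{lem:key} gives $d_V(z,hz)\lesssim d_V(z,z')$ for every $K$--large $V$. The same bound is trivial for the remaining domains, so Lemma \ref{lem:compare} gives the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gates}]
Fix an asymptotic cone $\X_\omega$ with scaling sequence $(s_n)$. Call a continuous map $f\colon\X_\omega\to\X_\omega$ \emph{tight} if it is locally constant outside its fixed set. We use the following observation twice.

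\smallskip
\noindent\textbf{Claim.} If a tight map $f$ fixes two points of an embedded circle, then it fixes the whole circle.
\smallskip

If not, the circle contains an open arc of non-fixed points whose endpoints are distinct and fixed. The map $f$ is constant on this arc, so by continuity it agrees on the endpoints. This contradiction proves the claim.

Let $Q_\omega=\lim_\omega Q_n$ be a piece. By (G1), the maps $\gate_{Q_n}$ induce a Lipschitz retraction $\X_\omega\to Q_\omega$. Thus $Q_\omega$ is closed, and (G2) shows that the retraction is tight. The proof of the claim, applied to a geodesic with endpoints in $Q_\omega$, shows that $Q_\omega$ is convex. If $Q'_n\neq Q_n$ almost everywhere, then by (G3) the retraction is constant on $\lim_\omega Q_n'$. The two pieces therefore share at most one point.

It remains to show that every embedded circle $c$ lies in a piece. Suppose $c$ does not. By the claim, each piece meets $c$ in at most one point. The retraction onto that piece is then locally constant on a connected dense subset of $c$, so it is constant on $c$.

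Let $x=(x_n)$ and $y=(y_n)$ be distinct points of $c$. We show that $\lim_\omega\Delta(x_n,y_n)/s_n=0$. Otherwise there are $Q_n\in\mc P$ with $\lim_\omega d(\gate_{Q_n}x_n,\gate_{Q_n}y_n)/s_n>0$. By (G2), we have $d(x_n,Q_n)\leq Dd(x_n,y_n)+D$ almost everywhere. Thus $\lim_\omega Q_n$ is a piece whose retraction separates $x$ from $y$, which we have just excluded.

The maps of Lemma \ref{lem:interval} for the pairs $x_n,y_n$ now induce a Lipschitz map $h$ of $\X_\omega$ that fixes $x$ and $y$. For a uniform $C$, the image of $h$ has diameter at most $Cd(x,y)$, and $hz\neq hz'$ implies $d(z,hz)\leq Cd(z,z')$. Hence $h$ is tight. By the claim $h$ fixes $c$, so $\diam c\leq Cd(x,y)$. This is a contradiction, because $x$ and $y$ can be chosen arbitrarily close together.
\end{proof}

\section{Hierarchically Hyperbolic Spaces with Isolating Systems}\label{sec:systems}

We continue to work in a relative HHS $(\X,\s)$.

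\begin{defn}[Isolating system]\label{defn:system}
Let $K,L\geq0$, and say \emph{large} for $K$--large. Let $\mc A$ be a family of pairwise disjoint, non-empty sets of large domains, called \emph{blocks}, with the following property.
\begin{enumerate}
\item[(I1)] If $U\bowtie V$ are large, then $U$ and $V$ lie in a common block. A large domain that is nested in a member of a block belongs to that block.
\end{enumerate}
If $A$ is a block and $W\notin A$ is large, then (I1) ensures that $\rho^U_W$ is defined for all $U\in A$. Put $\rho^A_W=\bigcup_{U\in A}\rho^U_W$. We call $\mc A$ a \emph{$(K,L)$--isolating system} if the following also hold for all distinct blocks $A$ and $A'$.
\begin{enumerate}
\item[(I2)] If $W\in A'$, then $\diam\rho^A_W\leq L$.
\item[(I3)] If $W$ is large and lies in no block, then for all $U,U'\in A$ and $V,V'\in A'$,
\[d_W(\rho^U_W,\rho^{U'}_W)+d_W(\rho^V_W,\rho^{V'}_W)\leq d_W(\rho^U_W,\rho^V_W)+d_W(\rho^{U'}_W,\rho^{V'}_W)+L.\]
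\end{enumerate}
A block $A$ \emph{fills} if there is $R$ such that $\hull(\rho^A_W)$ is $R$--dense in $CW$ for every large $W\notin A$.
\end{defn}

When $CW$ is a tree and the relative projections are points, (I3) says that the subtrees spanned by two blocks intersect in a set of diameter at most $L/2$.

The \emph{region} of a block $A$ is
\[Y_A=\{x\in\X:\pi_W(x)\subseteq\mc N_\theta(\hull(\rho^A_W))\text{ for all large }W\notin A\}.\]
Here $\theta$ is a sufficiently large constant, depending only on $(\X,\s)$, $K$, and $L$, that we fix in Section \ref{subsec:sufficient}.

\begin{thm}[Isolating systems give peripheral structures]\label{thm:sufficient}
If $\mc A$ is an isolating system, then $\X$ is hyperbolic relative to $\{Y_A:A\in\mc A\}$. The region $Y_A$ is coarsely dense in $\X$ if and only if $A$ fills.
\end{thm}

For the converse it is enough to consider canonical systems.

\begin{lem}[Canonical systems]\label{lem:canonical}
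For all $K,L\geq 0$ there is a unique finest partition $\mc A_{K,L}$ of $\s(K)$ that is a $(K,L)$--isolating system.
\end{lem}

\begin{proof}
For a partition of $\s(K)$, the second sentence of (I1) follows from the first. Indeed, if $W\propnest U\in\s(K)$, then $U$ is not minimal. So $U$ is orthogonal to a large domain, and that domain is also orthogonal to $W$.

The partition with at most one block is thus an isolating system. Let $\mc A_{K,L}$ be the common refinement of all $(K,L)$--isolating partitions of $\s(K)$. It satisfies (I1). Any two of its blocks lie in distinct blocks of some isolating partition, so it also satisfies (I2) and (I3).
\end{proof}

Call a family $\mc P$ of subsets of $\X$ \emph{adapted} if there is $R$ such that, for each $R$--large $W\in\s^{rel}$, the region $P_W$ lies in the $R$--neighborhood of a member of $\mc P$. In an HHS every family is adapted. In a relative HHS the regions of an isolating system are adapted, since $P_W\subseteq Y_A$ for $W\in A$.

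\begin{thm}[Canonical systems refine all peripheral structures]\label{thm:necessary}
Let $\X$ be hyperbolic relative to an adapted family $\mc P$. For all sufficiently large $K$ and $L$, there is a constant $R_1$ such that each region $Y_A$, for $A\in\mc A_{K,L}$, lies in the $R_1$--neighborhood of a member of $\mc P$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The condition is sufficient by Theorem \ref{thm:sufficient}. Conversely, suppose $\X$ is hyperbolic relative to a family with no coarsely dense member. By Theorem \ref{thm:necessary}, some $\mc A_{K,L}$ has no coarsely dense region. By Theorem \ref{thm:sufficient}, none of its blocks fills.
\end{proof}

\subsection{From isolating systems to peripheral structures}\label{subsec:sufficient}

\begin{proof}[Proof of Theorem \ref{thm:sufficient}]
Uniform constants may now depend on $K$ and $L$. For a block $A$, let $Z_A=\bigcup_{U\in A}P_U$. Relative to $A$, each domain $W$ is of one of three types.
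\begin{enumerate}[(a)]
\item $W\in A$. Then $\pi_W(Z_A)$ is $E$--dense in $CW$.
\item $W$ is not large, or lies in another block. Then $\pi_W(Z_A)$ is uniformly bounded, in the second case by (I2).
\item $W$ is large and lies in no block. Then $W\notin\s^{rel}$ by (I1), and $\pi_W(Z_A)$ is within Hausdorff distance $E$ of $\rho^A_W$.
\end{enumerate}
For $W\in\s^{rel}$, let $r_W$ be the identity in type (a), and a constant map to a point of $\pi_W(Z_A)$ in type (b). This gives retractions for $Z_A$ with a uniform constant. Let $\gate_A$ be their gate. In type (a), $d_W(x,\gate_Ax)$ is uniformly bounded for all $x$. In type (b), $\pi_W(\gate_A\X)$ is uniformly bounded.

Fix a uniform $\theta\geq 2E$ so large that $Y_A$ contains $Z_A$ and $\gate_A(\X)$ for every $A$. We verify the hypotheses of Theorem \ref{thm:gates}.

\textbf{(G1):} If $x\in Y_A$, then $d_W(x,\gate_Ax)$ is uniformly bounded for $W$ of each type. Hence so is $d(x,\gate_Ax)$.

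\textbf{(G2):} If $\diam\pi_U(\gate_A\X)$ is large enough, then $U$ is not of type (b). Let $V\bowtie U$. If $V$ is large, then $U$ and $V$ share a block, which must be $A$. Whether or not $V$ is large, it follows that $d_V(x,\gate_Ax)$ is uniformly bounded. Corollary \ref{cor:contract} applies.

\textbf{(G3):} Let $A'\neq A$. By uniqueness, it suffices to bound the diameter of $r_W\pi_W(Y_{A'})$ uniformly. This is immediate in type (b). In type (a), the set $\pi_W(Y_{A'})$ is itself bounded by (I2). In type (c), by (H1) and (H3) it suffices to bound $d(p,p')$, where $p=r_W(v)$ and $p'=r_W(v')$ for $v,v'\in\rho^{A'}_W$.

Let $\delta$ be a uniform constant for the Gromov product inequality in $CW$, and assume $d(p,p')>\max\{3\delta,c\}$. Since $p$ lies on a geodesic with endpoints in $\pi_W(Z_A)$, one of those endpoints $u$ has $(u\mid p')_p\leq\delta$. Likewise there is $u'\in\pi_W(Z_A)$ with $(u'\mid p)_{p'}\leq\delta$. We have $(u\mid p)_{p'}>2\delta$, which forces $(u\mid u')_{p'}\leq2\delta$. Together with (H2), this gives
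\begin{align*}
d(u,u')&\geq d(u,p)+d(p,p')+d(p',u')-6\delta,\\
d(v,v')&\geq d(v,p)+d(p,p')+d(p',v')-c.
\end{align*}
Adding these, we obtain
\[d(u,u')+d(v,v')\geq d(u,v)+d(u',v')+2d(p,p')-6\delta-c.\]
The points $u$ and $u'$ are within $E$ of $\rho^A_W$, so (I3) bounds $d(p,p')$ uniformly.

\textbf{(G4):} Each $V\in\s(K)$ lies in a block $A$, and every large $U\bowtie V$ is of type (a) for $A$.

This proves the first statement. If $A$ fills, then $d_W(x,\gate_Ax)$ is bounded independently of $x$ and $W$, so $Y_A$ is coarsely dense. The converse holds because the maps $\pi_W$ are uniformly coarsely Lipschitz and uniformly coarsely onto.
\end{proof}

\subsection{From peripheral structures to isolating systems}

In this subsection, $\X$ is hyperbolic relative to $\mc P$. The first lemma is a finite-scale version of the principle that subspaces without asymptotic cut points are peripheral \cite{DS,BDM}.

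\begin{lem}[Large products are peripheral]\label{lem:product}
For each $\lambda\geq1$ there is $n$ with the following property. If $F$ and $F'$ are connected graphs of diameter at least $2n$, then the image of every $(\lambda,\lambda)$--quasi-isometric embedding $F\times F'\to\X$ lies in the $n$--neighborhood of a member of $\mc P$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:sisto}, there is $a\geq1$ such that $\diam(\mc N_t(Q)\cap\mc N_t(Q'))\leq at+a$ for all $t\geq 0$ and all distinct $Q,Q'\in\mc P$. Let $\epsilon=1/(2a\lambda)$. An \emph{$n$--box} is a product of two closed $n$--balls centered at vertices of $F$ and $F'$.

We claim that for all large $n$, and all embeddings as in the statement, the image of each $n$--box lies in $\mc N_{\epsilon n}(Q)$ for some $Q\in\mc P$. If not, take counterexamples with $n\to\infty$ and rescale by $1/n$, with basepoints in the images of the boxes. In the resulting cone, the images converge to a bilipschitz copy of a product of two path connected spaces, neither of which is a point. This set has no cut point, so it lies in a piece $\lim_\omega Q_n$ by \cite[Lemma 2.15]{DS}. But each image contains a point at distance more than $\epsilon n$ from $Q_n$, a contradiction.

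Two $n$--boxes with adjacent centers share a pair of points at distance $n$. For large $n$ we have $n/\lambda-\lambda>a\epsilon n+a$, so the two boxes determine the same $Q$. Since $F\times F'$ is connected, all boxes do.
\end{proof}

\begin{lem}[Peripheral subsets in shadow spaces]\label{lem:shadows}
For each $R$ there is $R'$ such that the following hold for all $W\in\s$ and $Q\in\mc P$.
\begin{enumerate}[(i)]
\item Let $y\in\X$, $z\in\mc N_R(Q)$, and $p=p_Q(y)$. Then $d_W(y,p)\leq R'd_W(y,z)+R'$. If $W\notin\s^{rel}$, then $d_W(y,p)+d_W(p,z)\leq d_W(y,z)+R'$.
\item If $\pi_W(\mc N_R(Q))$ is $E$--dense in $CW$, then $\diam\pi_W(\mc N_R(Q'))\leq R'$ for all $Q'\neq Q$.
\item Let $W\notin\s^{rel}$ and $Q'\neq Q$. If $z,z'\in\mc N_R(Q)$ and $y,y'\in\mc N_R(Q')$, then
\[d_W(z,z')+d_W(y,y')\leq d_W(z,y)+d_W(z',y')+R'.\]
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:sisto}, a hierarchy path from $y$ to $z$ passes uniformly close to $p$. Its projection to $CW$ is an unparameterized quasi-geodesic, and it stays close to a geodesic if $CW$ is hyperbolic. This proves (i).

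For (ii) and (iii), note that $p_Q(\mc N_R(Q'))$ is uniformly close to a single point $q$. In (ii), each $y\in\mc N_R(Q')$ has $d_W(y,z)\leq 3E$ for some $z\in\mc N_R(Q)$, so (i) bounds $d_W(y,q)$. In (iii), the left side is at most
\[d_W(z,q)+d_W(q,y)+d_W(z',q)+d_W(q,y'),\]
and we apply (i) twice.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessary}]
By (P2), Lemma \ref{lem:product}, and the fact that $\mc P$ is adapted, there are $K_0$ and $R$ such that each $U\in\s(K_0)$ has $P_U\subseteq\mc N_R(Q(U))$ for some $Q(U)\in\mc P$. Let $R'$ be given by Lemma \ref{lem:shadows}, and take $K\geq\max\{K_0,R'+2E\}$ and $L\geq R'+8E$.

Let $U\in\s(K)$. By Lemma \ref{lem:shadows}(ii), $Q(U)$ is the only member of $\mc P$ whose $R$--neighborhood has $E$--dense projection to $CU$. If $V\perp U$ is large, then $P_U\cap P_V$ has $E$--dense projection to $CU$ and lies in $\mc N_R(Q(V))$. Hence $Q(V)=Q(U)$, and the partition of $\s(K)$ into the fibers of $U\mapsto Q(U)$ satisfies (I1). Since $\rho^U_W$ is within $E$ of the projection of any point of $P_U$, parts (ii) and (iii) of Lemma \ref{lem:shadows} give (I2) and (I3).

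Each block $A\in\mc A_{K,L}$ therefore lies in one fiber, so $Z_A\subseteq\mc N_R(Q)$ for some $Q\in\mc P$. Let $y\in Y_A$ and $p=p_Q(y)$. By uniqueness, it suffices to bound $d_W(y,p)$ uniformly.

If $W$ is of type (a) or (b) for $A$, then $\pi_W(y)$ is uniformly close to $\pi_W(Z_A)$, and the first inequality in Lemma \ref{lem:shadows}(i) gives the bound. If $W$ is of type (c), then $\pi_W(y)$ is uniformly close to a geodesic from $\pi_W(z)$ to $\pi_W(z')$ for some $z,z'\in Z_A$. The second inequality gives
\[d_W(z,z')\leq d_W(z,p)+d_W(p,z')\leq d_W(z,y)+d_W(y,z')-2d_W(y,p)+2R'.\]
As $d_W(z,y)+d_W(y,z')-d_W(z,z')$ is uniformly bounded, so is $d_W(y,p)$.
\end{proof}

\subsection{Isolated orthogonality}

Here is the precise form of Corollary \ref{cor:intro_isolated}.

\begin{cor}\label{cor:isolated}
Let $(\X,\s)$ be a relative HHS, $K\geq0$, and $\mc I\subseteq\s$. Suppose that any two orthogonal $K$--large domains are nested in a common member of $\mc I$, and that no $K$--large domain is nested in two members of $\mc I$. Let $\mc I'$ consist of
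\begin{itemize}
\item the members of $\mc I$ in which some $K$--large domain is nested, and
\item the $K$--large members of $\s^{rel}$ that are nested in no member of $\mc I$.
\end{itemize}
Then $\X$ is hyperbolic relative to $\{P_I:I\in\mc I'\}$. If the maximal domain is unbounded and is not in $\mc I'$, then none of these regions is coarsely dense.
\end{cor}

\begin{proof}
For $I\in\mc I'$, let $A_I$ be the set of large domains nested in $I$. These sets are disjoint and satisfy (I1). A large domain $W\notin A_I$ is not nested in $I$. It is not orthogonal to $I$ either, since it would then be orthogonal to a member of $A_I$. Thus $\rho^I_W$ is defined, and consistency gives $d_W(\rho^U_W,\rho^I_W)\leq E$ for all $U\in A_I$. Conditions (I2) and (I3) follow with $L=4E$.

The same estimate shows that $P_I\subseteq Y_{A_I}$. It also shows that each $x\in Y_{A_I}$ is uniformly close to $\phi_I(x,x)\in P_I$ in every shadow space, and hence in $\X$. The first statement now follows from Theorem \ref{thm:sufficient}. The second holds because each $P_I$ then has bounded projection to the maximal domain.
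\end{proof}

\begin{remark}
Under Russell's definition of isolated orthogonality, no domain is orthogonal to a member of $\mc I$. The regions $P_I$ for $I\in\mc I-\mc I'$ are then uniformly bounded, and they may be added to the peripheral family. Some proviso is needed to exclude coarsely dense regions, as one sees by adding a new maximal domain, with a point as its shadow space, to the standard structure on $\Z^2$.
\end{remark}

\section{Relative Hyperbolicity in HHGs}\label{sec:groups}

Let $(G,\s)$ be an HHG. Take $K$ so that the $K$--large domains are exactly the unbounded ones. Increasing $K$ then changes nothing in Definition \ref{defn:system}, and we write $\mc A_L=\mc A_{K,L}$. We need two more results from the literature.

\begin{thm}[{\cite[Theorem 6.3, Proposition 6.18]{RST}}]\label{thm:RST}
A strongly quasiconvex subset $Z\subseteq G$ has the following properties, with constants that depend only on $(G,\s)$ and the quasiconvexity gauge of $Z$.
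\begin{enumerate}[(i)]
\item The sets $\pi_W(Z)$ are quasiconvex, and $d(x,Z)$ is bounded in terms of the supremum over $W$ of the distance from $\pi_W(x)$ to $\pi_W(Z)$.
\item There is $B$ such that, if $U\perp V$ and $\diam\pi_U(Z)>B$, then $\pi_V(Z)$ is $B$--dense in $CV$.
\item Let $\gate$ be the gate for $Z$. There is $\nu$ such that, if $d(\gate x,\gate y)$ is large enough, then a hierarchy path from $x$ to $y$ has a subpath in $\mc N_\nu(Z)$ whose two complementary subpaths have $\gate$--images of diameter at most $\nu$.
\end{enumerate}
\end{thm}

\begin{thm}[{Eyries; \cite[Section 5]{PS} with \cite[Theorem 3.1]{DHS}}]\label{thm:eyries}
Each subgroup $H\leq G$ preserves a finite set of pairwise orthogonal domains, called its \emph{eyries}. The projection of $H$ to each eyrie is unbounded, and every domain on which $H$ has unbounded projection is nested in an eyrie. Some element of $H$ fixes every eyrie and is loxodromic on each of their shadow spaces.
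\end{thm}

\subsection{Orthogonal sets and abelian subgroups}

For a pairwise orthogonal set $\mc V=\{V_1,\dots,V_k\}$, define
\[\Phi_{\mc V}(y_1,\dots,y_k;w)=\phi_{V_1}\bigl(y_1,\phi_{V_2}(y_2,\dots,\phi_{V_k}(y_k,w)\dots)\bigr).\]
By (P1), up to an error of $NE$, this point projects in $CW$ to
\begin{itemize}
\item $\pi_W(y_i)$, if $W\nest V_i$;
\item $\pi_W(w)$, if $W$ is orthogonal to every $V_i$;
\item $\rho^{V_i}_W$ for the least $i$ for which this set is defined, in all other cases.
\end{itemize}

\begin{lem}[Finitely many orthogonal configurations]\label{lem:finite}
The group $G$ has finitely many orbits of pairwise orthogonal sets of unbounded domains. Moreover, if $U\perp V$ are unbounded, then $\pi_V(\Stab(U))$ is unbounded.
\end{lem}

\begin{proof}
For each unbounded $U$, choose $y_U,z_U\in G$ with $d_U(y_U,z_U)\geq\sigma_0+2NE$. There are finitely many orbits of domains, so we can keep $d(y_U,z_U)$ uniformly bounded.

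Let $\mc V=\{V_1,\dots,V_k\}$ be a pairwise orthogonal set of unbounded domains, and let $w\in G$. Put $x=\Phi_{\mc V}(y_{V_1},\dots,y_{V_k};w)$, and define $x_i$ in the same way with $z_{V_i}$ in place of $y_{V_i}$. Then $d_{V_i}(x,x_i)\geq\sigma_0$, and Lemma \ref{lem:compare} gives $d(x,x_i)\leq R$ for a uniform $R$. Hence $x^{-1}\mc V$ is contained in
\[\Sigma=\{W:d_W(1,g)\geq\sigma_0\text{ for some $g$ with }d(1,g)\leq R\}.\]
The set $\Sigma$ is finite by the distance formula, which proves the first statement.

Now take $\mc V=\{U\}$ and let $w$ vary. The points $x=\phi_U(y_U,w)$ all satisfy $x^{-1}U\in\Sigma$. They therefore lie in finitely many right cosets of $\Stab(U)$, and hence in a bounded neighborhood of $\Stab(U)$. Their projections are coarsely dense in $CV$.
\end{proof}

The next lemma is a local form of flat closing. The strategy of first finding an element that is unbounded on two orthogonal domains is due to Azuelos and Hagen \cite{AH}.

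\begin{lem}[Local flat closing]\label{lem:closing}
For each $U\in\s(K)$ there are a domain $W\perp U$ and a $\Z^2$ subgroup of $G$ whose projection to $CW$ is unbounded.
\end{lem}

\begin{proof}
The stabilizer of a domain preserves its product region. So the stabilizer can have unbounded projection only to domains that are nested in or orthogonal to that domain.

Let $V\perp U$ be unbounded. By Lemma \ref{lem:finite}, $V$ is nested in an eyrie $W$ of $\Stab(U)$. As $W$ cannot be nested in $U$, we have $W\perp U$. A finite index subgroup of $\Stab(U)$ fixes $W$, so $\pi_W(\Stab(W))$ is unbounded. By Lemma \ref{lem:finite}, so is $\pi_U(\Stab(W))$. Thus $W$ is an eyrie of $\Stab(W)$, and $U$ is nested in a second eyrie $W'\perp W$.

Theorem \ref{thm:eyries} gives an element $g$ that fixes $W$ and $W'$ and is loxodromic on both. Write $\ell$ and $\ell'$ for stable translation length on $CW$ and $CW'$. After passing to a power, we have $\ell(g),\ell'(g)\geq\sigma_0$.

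Let $x_n=\phi_W(g^n,1)$. The projections of $gx_n$ are uniformly close to those of $\phi_W(g^{n+1},g)$, so $d(x_n,gx_n)$ is bounded independently of $n$. Moreover, $x_n$ and $gx_n$ are at distance at least $\sigma_0$ in both $CW$ and $CW'$. By the distance formula, the triple
\[(x_n^{-1}gx_n,\ x_n^{-1}W,\ x_n^{-1}W')\]
takes finitely many values. Restrict to an infinite set of indices on which it is constant, and let $m$ be one of them. Each $c_n=x_nx_m^{-1}$ then commutes with $g$ and fixes $W$ and $W'$.

Since $c_nx_m=x_n$, the lengths $\ell'(c_n)$ are bounded, while $d_W(x_m,c_nx_m)\to\infty$. Each $c_n$ fixes both endpoints of a quasi-axis of $g$ in $CW$, so $\ell(c_n)$ differs from $d_W(x_m,c_nx_m)$ by a bounded amount. Thus $\ell(c_n)/\ell(g)>\ell'(c_n)/\ell'(g)$ for large $n$. A relation $c_n^a=g^b$ with $a\neq0$ would make both ratios equal to $|b/a|$. Hence $\langle g,c_n\rangle\cong\Z^2$.
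\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
The three conditions are necessary by the facts recalled in Section \ref{sec:background}. Assume that they hold, and let $\mc P$ be the family of cosets of members of $\mc H$. By Theorem \ref{thm:RST}(i), after a uniformly bounded perturbation the gate $\gate_Q$ of each $Q\in\mc P$ takes values in $Q$. Property (G1) holds by Lemma \ref{lem:gate}. Property (G2) holds by Theorem \ref{thm:RST}(ii) and Corollary \ref{cor:contract}.

For each $t$, the sets $\mc N_t(Q)\cap\mc N_t(Q')$ with $Q\neq Q'$ have uniformly bounded diameter. Indeed, up to translation only finitely many of them are non-empty. Each lies in a bounded neighborhood of $\Stab(Q)\cap\Stab(Q')$ by \cite[Proposition 9.4]{Hru}, and this group is finite by almost malnormality. A hierarchy path between points $x,y\in Q'$ stays uniformly close to $Q'$. Any subpath of it in $\mc N_\nu(Q)$ is therefore uniformly bounded, and Theorem \ref{thm:RST}(iii) bounds $d(\gate_Qx,\gate_Qy)$. This is (G3).

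Let $V\in\s(K)$. Lemma \ref{lem:closing} gives $W\perp V$ and a $\Z^2$ subgroup with unbounded projection to $CW$. This subgroup lies in a bounded neighborhood of some $Q\in\mc P$, so $\pi_W(Q)$ is unbounded. By Theorem \ref{thm:RST}(ii), $\pi_V(Q)$ is $B$--dense, and hence unbounded. A second application shows that $\pi_U(Q)$ is $B$--dense for every $U\perp V$. This gives (G4), and Theorem \ref{thm:gates} completes the proof.
\end{proof}

\subsection{Strongly quasiconvex subgroups}

Let $\mf E$ be the set of domains $U$ for which both $\s_U$ and $\s_U^\perp$ contain an unbounded domain. Let $T$ be a new maximal domain. Its shadow space $CT$ is the Cayley graph of $G$ with an edge added between any two points that lie in a common $P_U$ with $U\in\mf E$. Let $\pi_T$ be the inclusion, and let $\rho^U_T=P_U$.

Abbott, Behrstock, and Durham proved that $\mf E\cup\{T\}$, with the remaining data inherited from $\s$, satisfies every axiom of an HHS structure on $G$ except possibly the container axiom. See the proof of \cite[Theorem 3.7]{ABD}, and also \cite[Section 4.1]{ABR1}. In the appendix to \cite{ABD}, Berlyne and Russell supply containers by adding domains whose shadow spaces are points. We follow their idea, but index the new domains by the configurations counted in Lemma \ref{lem:finite}.

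For a pairwise orthogonal set $\mc V$ of unbounded domains, let $\mc V^\perp$ be the set of members of $\mf E$ that are orthogonal to all of $\mc V$. Let $\mf F$ be the collection of non-empty such $\mc V$ with $\mc V^\perp\neq\emptyset$. Each $\mc V\in\mf F$ is contained in $\mf E$. Write $\mc V\leq\mc V'$ if every member of $\mc V$ is nested in a member of $\mc V'$.

For each $\mc V\in\mf F$, add a domain $\D_{\mc V}\propnest T$ whose shadow space is a point. For $U\in\mf E$, declare that
\begin{itemize}
\item $U\propnest\D_{\mc V}$ if $U\in\mc V^\perp$;
\item $U\perp\D_{\mc V}$ if $U$ is nested in a member of $\mc V$;
\item $\D_{\mc V'}\nest\D_{\mc V}$ if $\mc V\leq\mc V'$.
\end{itemize}
All other new pairs are transverse. If $W=T$, or if $W\in\mf E$ is transverse to $\D_{\mc V}$, then $\rho^V_W$ is defined for at least one $V\in\mc V$. Let $\rho^{\D_{\mc V}}_W$ be the union of these sets; it is uniformly bounded by partial realization. We call the resulting structure $\mf T$.

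\begin{prop}[Maximization with finitely many orbits]\label{prop:max}
The structure $\mf T$ is an HHG structure on $G$. For every $W\in\mf T-\{T\}$, both $\mf T_W$ and $\mf T_W^\perp$ contain an unbounded domain.
\end{prop}

\begin{proof}
The second statement follows from the definitions, because an unbounded domain that is nested in or orthogonal to a member of $\mf E$ lies in $\mf E$. The construction is equivariant, and it has finitely many orbits by Lemma \ref{lem:finite}. The new shadow spaces are points, so the projection, hyperbolicity, bounded geodesic image, and uniqueness axioms persist. So does the first clause of consistency. We check the rest, allowing $E$ to increase.

\textbf{Relations:} Let $l(V)$ be the length of the longest chain in $\s_V$, and give $\mc V$ the weight $\sum_{V\in\mc V}(N+1)^{l(V)}$. If $\mc V\leq\mc V'$ and $\mc V\neq\mc V'$, then the weight strictly increases. Weights are bounded integers, so $\leq$ is a partial order with chains of bounded length. If $\mc V\leq\mc V'$, then $(\mc V')^\perp\subseteq\mc V^\perp$, and every domain orthogonal to $\D_{\mc V}$ is orthogonal to $\D_{\mc V'}$. It follows that nesting is transitive and that orthogonality passes to nested domains.

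\textbf{Consistency:} The only new case of the second clause concerns a domain $U\nest\D_{\mc V}$ and a target $W\in\mf E\cup\{T\}$. Choose $V\in\mc V$ with $\rho^V_W$ defined. If $U\in\mf E$, then $U\perp V$, so $\rho^U_W$ is close to $\rho^V_W$ by partial realization. If $U=\D_{\mc V'}$, choose $V'\in\mc V'$ with $V\nest V'$. Then $W$ is not orthogonal to $V'$, because it is not orthogonal to $V$. It is not nested in $V'$, because it is not orthogonal to $U$. So $\rho^{V'}_W$ is defined, is contained in $\rho^U_W$, and is close to $\rho^V_W$.

\textbf{Partial realization:} A pairwise orthogonal family contains at most one new domain. If it contains $\D_{\mc V}$, then each of its other members $W_j$ is nested in a member of $\mc V$. Let $x$ realize the given points of the spaces $CW_j$, and put $x'=\Phi_{\mc V}(x,\dots,x;x)$. For $W\in\mf E\cup\{T\}$, the projection $\pi_W(x')$ is close to $\rho^{\D_{\mc V}}_W$ when this set is defined, and is close to $\pi_W(x)$ otherwise. Suppose both $\rho^{\D_{\mc V}}_W$ and $\rho^{W_j}_W$ are defined, with $W_j\nest V\in\mc V$. Then $\rho^V_W$ is defined and is close to both sets. Thus $x'$ is the required point.

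\textbf{Large links:} The existing lists still work for $W\in\mf E\cup\{T\}$. For $\D_{\mc V}$ and $x,y\in G$, put $x'=\Phi_{\mc V}(1,\dots,1;x)$ and $y'=\Phi_{\mc V}(1,\dots,1;y)$. Then $d_W(x',y')$ is close to $d_W(x,y)$ for $W\in\mc V^\perp$, and is uniformly bounded for all other $W\in\mf E\cup\{T\}$. Start with the list $\{T\}$. Repeatedly replace each listed domain outside $\mc V^\perp$ by its large links list for $x',y'$ in $\mf E\cup\{T\}$. Each replacement has bounded size, and the number of rounds is bounded by the length of chains. We end with a list of bounded size in $\mc V^\perp$, and every $U\in\mc V^\perp$ with $d_U(x,y)$ large is nested in one of its members.

\textbf{Containers:} Let $U\nest W$, and suppose that some domain of $\mf T$ is nested in $W$ and orthogonal to $U$. If $W\in\mf E$, then all domains of $\mf T$ nested in $W$ lie in $\mf E$. The container provided by $\s$ is nested in $W$ and has an unbounded domain nested in it, so it also lies in $\mf E$.

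Otherwise $W=\D_{\mc V}$, or $W=T$ and we set $\mc V=\emptyset$. Choose an unbounded $V\nest U$ and put $\mc V'=\mc V\cup\{V\}$. Let $U'\nest W$ be orthogonal to $U$, and hence to $V$. Then either $U'\in(\mc V')^\perp$, or $U'=\D_{\mc W}$ with $\mc V'\leq\mc W$. In both cases $\mc V'\in\mf F$ and $U'\nest\D_{\mc V'}\propnest W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morse}]
We follow the outline used in \cite[Section 5]{Rus} for peripheral subgroups of clean HHGs. Let $H\leq G$ be strongly quasiconvex, so that $H$ is finitely generated and undistorted. We work in $(G,\mf T)$ and take $B$ from Theorem \ref{thm:RST}. Let $\mf H$ be the set of domains $W\neq T$ such that $\pi_V(H)$ is $B$--dense for all $V\in\mf T_W\cup\mf T_W^\perp$.

Let $W\neq T$, and suppose that $\diam\pi_V(H)>B$ for a single $V\in\mf T_W\cup\mf T^\perp_W$. Both $\mf T_W$ and $\mf T^\perp_W$ contain unbounded domains, so two applications of Theorem \ref{thm:RST}(ii) show that $W\in\mf H$. This has two consequences.
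\begin{enumerate}[(1)]
\item If $W\notin\mf H\cup\{T\}$, then $\diam\pi_W(H)\leq B$.
\item Every domain other than $T$ that is comparable or orthogonal to a member of $\mf H$ belongs to $\mf H$.
\end{enumerate}

We next show that $P_W\subseteq\mc N_R(H)$ for all $W\in\mf H$ and a uniform $R$. By Theorem \ref{thm:RST}(i), it suffices to show that $\rho^W_U$ is uniformly close to $\pi_U(H)$ whenever it is defined. Choose an unbounded $V\nest W$, so that $\pi_V(H)$ is unbounded. If $U\perp V$, then $\pi_U(H)$ is $B$--dense. Otherwise $\rho^V_U$ is defined and is close to $\rho^W_U$. It is close to $\pi_U(H)$ by consistency if $V\trans U$, and by bounded geodesic image and quasiconvexity if $V\propnest U$.

Now restrict the projections to $H$, and keep only the domains in $\mf H\cup\{T\}$. Replace $CT$ by the subgraph spanned by a large neighborhood of the quasiconvex set $\pi_T(H)$. This subgraph is $H$--invariant, connected, and quasi-isometrically embedded. It contains $\rho^W_T$ for all $W\in\mf H$.

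Uniqueness holds by (1). The container axiom holds by (2), and so does large links once we discard the listed domains outside $\mf H$. A partial realization point for a family in $\mf H$ lies in some $P_W$ with $W\in\mf H$, so it can be moved a distance at most $R$ into $H$. The remaining axioms are inherited, using stability of quasi-geodesics for bounded geodesic image at $T$.

To count orbits, fix $W_0\in\mf T$ and $x_0\in P_{W_0}$. If $gW_0\in\mf H$, then $gx_0\in\mc N_R(H)$, so $g$ lies in one of finitely many right cosets of $H$. Each $G$--orbit in $\mf T$ thus meets $\mf H$ in finitely many $H$--orbits. Hence $H$ is an HHG.

The last sentence of the theorem follows from the strong quasiconvexity of peripheral subgroups and from \cite[Section 9]{BHS2}.
\end{proof}

\subsection{Canonical peripheral subgroups}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
Since $G$ is not hyperbolic, Theorem \ref{thm:sufficient} shows that $\s(K)\neq\emptyset$. By uniqueness, $\mc A_L$ is $G$--invariant, and $gY_A=Y_{gA}$.

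The regions $Y_A$ are unbounded. By (G1) they are uniformly coarsely connected, and by (G1) and (G3) any two intersect in a set of diameter at most $3D$. So a region containing $1$ also contains a point of a fixed finite ball at distance more than $3D$ from $1$, and this point determines the block. Hence only finitely many blocks have $1\in Y_A$.

For every block $A$ and every $y\in Y_A$, the block $y^{-1}A$ is one of these. It follows that there are finitely many orbits of blocks, and that $Y_A$ is a finite union of right cosets of $\Stab(A)$. The regions are therefore at uniformly bounded Hausdorff distance from the left cosets of the stabilizers of orbit representatives. By Theorem \ref{thm:sufficient}, $G$ is hyperbolic relative to these stabilizers.

Suppose the Cayley graph of $G$ is hyperbolic relative to a family $\mc P$. For large $L$, Theorem \ref{thm:necessary} puts each $Y_A$ in a neighborhood of some $Q\in\mc P$. This $Q$ is unique because $Y_A$ is unbounded. If $\mc P$ consists of the cosets of members of $\mc H$, then $\Stab(A)$ preserves $Q$, which proves the last statement of the theorem. If no member of $\mc P$ is coarsely dense, then no $Y_A$ is $G$--invariant, so there is more than one block. This proves (i)$\Rightarrow$(ii). Together with Corollary \ref{cor:isolated}, it also proves (iii)$\Rightarrow$(ii).

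If there are two blocks, then no region is coarsely dense, since each has bounded coarse intersection with another unbounded region. The stabilizers then have infinite index, so (ii)$\Rightarrow$(i).

Finally, assume (i). By Theorem \ref{thm:morse}, the peripheral subgroups are HHGs. By \cite[Section 9]{BHS2}, $G$ has an HHG structure that consists of a maximal domain and one copy of a peripheral index set for each peripheral coset, with different copies transverse. The maximal domains of the copies isolate the orthogonality. Every non-maximal domain has an infinite orbit, because the peripheral subgroups have infinite index. The maximal domain is therefore the only eyrie of $G$, and in particular it is unbounded. This proves (iii).
\end{proof}

\section{An Example from Right-Angled Coxeter Groups}\label{sec:example}

Isolated orthogonality depends only on the relations on the index set. We now show that no condition of that kind characterizes relative hyperbolicity in every structure, even for groups.

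\begin{prop}[The relations do not determine relative hyperbolicity]\label{prop:example}
There are HHGs $(G_1,\mf T_1)$ and $(G_2,\mf T_2)$ with unbounded maximal domains such that $G_2$ is relatively hyperbolic and $G_1$ is not, but some bijection $\mf T_1\to\mf T_2$ preserves nesting, orthogonality, and the isometry type of every non-maximal shadow space.
\end{prop}

\begin{proof}
Let $\Omega$ be the graph with vertices $a_i,b_i$ for $1\leq i\leq4$, in which each of $a_i,b_i$ is joined to each of $a_{i+1},b_{i+1}$ for $i\leq3$. Form $\Gamma$ by adding a vertex $v$ joined only to $a_1$ and $a_4$. Let $G_1$ be the right-angled Coxeter group $W_\Gamma$, and let $G_2=G_1*G_1$. The group $G_2$ is hyperbolic relative to its free factors.

Consider a peripheral structure on $G_1$. The three subgroups $\langle a_i,b_i,a_{i+1},b_{i+1}\rangle$ are virtually $\Z^2$, and consecutive ones have infinite intersection. By almost malnormality, they lie in a single conjugate $H$ of a peripheral subgroup. The element $v$ centralizes the infinite subgroup $\langle a_1,a_4\rangle\leq H$, so $v\in H$ and $H=G_1$. Thus $G_1$ is not relatively hyperbolic.

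Give $G_1$ the standard HHG structure of \cite{BHS1}, described in \cite[Section 6]{Rus}. Its domains are classes $[gW_\Lambda]$ for full subgraphs $\Lambda$, where $[gW_\Lambda]=[hW_\Lambda]$ when $g^{-1}h\in W_{\st(\Lambda)}$. Two domains that are nested or orthogonal can be written with a common $g$. Let $\mf E_1$ be the set $\mf E$ of Section \ref{sec:groups} for this structure.

If $[gW_\Lambda]\in\mf E_1$, then $\Lambda$ and $\lk(\Lambda)$ each contain two non-adjacent vertices. Suppose $v$ lies in one of these two graphs. The other is then $\{a_1,a_4\}$. Since $v$ is the only common neighbor of $a_1$ and $a_4$, the first graph is $\{v\}$, a contradiction. Hence $\st(\Lambda)\subseteq\Omega$.

It follows that $[gW_\Lambda]\mapsto gW_\Omega$ is a well defined, equivariant map from $\mf E_1$ to the infinite set $G_1/W_\Omega$, and that domains in different fibers are transverse. So $\mf E_1$ consists of countably infinitely many mutually transverse copies of one fiber.

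Give $G_2$ the structure of \cite[Section 9]{BHS2}. Its set $\mf E_2$ consists of countably many mutually transverse copies of $\mf E_1$. Hence there is a bijection $\mf E_1\to\mf E_2$ that preserves the relations and the shadow spaces. It extends to the structures $\mf T_1$ and $\mf T_2$ of Proposition \ref{prop:max}, because the added domains are determined by these data. In both structures every non-maximal unbounded domain has an infinite orbit. The maximal domains are therefore unbounded by Theorem \ref{thm:eyries}.
\end{proof}

By Theorem \ref{thm:groups}, $\mf T_1$ does not have isolated orthogonality, so neither does $\mf T_2$. Thus Theorem \ref{thm:main} detects the relative hyperbolicity of $G_2$ in a structure to which the criterion of \cite{Rus} does not apply.

\subsection{A question on minimal peripheral structures}

For an HHG $G$, the partition $\mc A_{L'}$ refines $\mc A_L$ whenever $L'\geq L$. If these partitions are eventually constant, then Theorem \ref{thm:groups} gives a peripheral structure on $G$ whose members are conjugate into the members of every other one. Coxeter groups have such a structure \cite{BHSC}. We do not know whether the partitions $\mc A_L$ are eventually constant for every HHG.

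\begin{thebibliography}{BHSC17}

\bibitem[ABD21]{ABD} C. Abbott, J. Behrstock, and M. G. Durham, \emph{Largest acylindrical actions and stability in hierarchically hyperbolic groups}, with an appendix by D. Berlyne and J. Russell, Trans. Amer. Math. Soc. Ser. B 8 (2021).

\bibitem[ABR22]{ABR1} C. Abbott, J. Behrstock, and J. Russell, \emph{Structure invariant properties of the hierarchically hyperbolic boundary}, arXiv:2208.07930.

\bibitem[ABR23]{ABR2} C. Abbott, J. Behrstock, and J. Russell, \emph{Relative hyperbolicity, thickness, and the hierarchically hyperbolic boundary}, arXiv:2305.16906.

\bibitem[AH26]{AH} P. Azuelos and M. Hagen, \emph{Periodic quasiflats in hierarchically hyperbolic spaces}, arXiv:2608.01513.

\bibitem[Beh06]{Beh} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem[BDM09]{BDM} J. Behrstock, C. Dru\c tu, and L. Mosher, \emph{Thick metric spaces, relative hyperbolicity, and quasi-isometric rigidity}, Math. Ann. 344 (2009).

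\bibitem[BH16]{BH} J. Behrstock and M. Hagen, \emph{Cubulated groups: thickness, relative hyperbolicity, and simplicial boundaries}, Groups Geom. Dyn. 10 (2016).

\bibitem[BHS17]{BHS1} J. Behrstock, M. Hagen, and A. Sisto, \emph{Hierarchically hyperbolic spaces I: curve complexes for cubical groups}, Geom. Topol. 21 (2017).

\bibitem[BHS19]{BHS2} J. Behrstock, M. Hagen, and A. Sisto, \emph{Hierarchically hyperbolic spaces II: combination theorems and the distance formula}, Pacific J. Math. 299 (2019).

\bibitem[BHSC17]{BHSC} J. Behrstock, M. Hagen, and A. Sisto, \emph{Thickness, relative hyperbolicity, and randomness in Coxeter groups}, with an appendix written jointly with P.-E. Caprace, Algebr. Geom. Topol. 17 (2017).

\bibitem[Bow12]{Bow} B. Bowditch, \emph{Relatively hyperbolic groups}, Internat. J. Algebra Comput. 22 (2012).

\bibitem[DS05]{DS} C. Dru\c tu and M. Sapir, \emph{Tree-graded spaces and asymptotic cones of groups}, with an appendix by D. Osin and M. Sapir, Topology 44 (2005).

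\bibitem[DHS20]{DHS} M. G. Durham, M. Hagen, and A. Sisto, \emph{Correction to the article Boundaries and automorphisms of hierarchically hyperbolic spaces}, Geom. Topol. 24 (2020).

\bibitem[Far98]{Farb} B. Farb, \emph{Relatively hyperbolic groups}, Geom. Funct. Anal. 8 (1998).

\bibitem[Gen17a]{Gen2} A. Genevois, \emph{Algebraic characterisation of relatively hyperbolic special groups}, arXiv:1709.01258.

\bibitem[Gen17b]{Gen1} A. Genevois, \emph{Hyperbolicities in CAT(0) cube complexes}, arXiv:1709.08843.

\bibitem[Hru10]{Hru} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. 10 (2010).

\bibitem[HK05]{HK} G. C. Hruska and B. Kleiner, \emph{Hadamard spaces with isolated flats}, Geom. Topol. 9 (2005).

\bibitem[Osi06]{Osin} D. Osin, \emph{Relatively hyperbolic groups: intrinsic geometry, algebraic properties, and algorithmic problems}, Mem. Amer. Math. Soc. 179 (2006).

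\bibitem[PS23]{PS} H. Petyt and D. Spriano, \emph{Unbounded domains in hierarchically hyperbolic groups}, Groups Geom. Dyn. 17 (2023).

\bibitem[Rus22]{Rus} J. Russell, \emph{From hierarchical to relative hyperbolicity}, Int. Math. Res. Not. (2022); arXiv:1905.12489.

\bibitem[RST23]{RST} J. Russell, D. Spriano, and H. C. Tran, \emph{Convexity in hierarchically hyperbolic spaces}, Algebr. Geom. Topol. 23 (2023).

\bibitem[RV22]{RV} J. Russell and K. Vokes, \emph{Thickness and relative hyperbolicity for graphs of multicurves}, J. Topol. 15 (2022).

\bibitem[Sis12]{Sis1} A. Sisto, \emph{On metric relative hyperbolicity}, arXiv:1210.8081.

\bibitem[Sis13]{Sis2} A. Sisto, \emph{Projections and relative hyperbolicity}, Enseign. Math. 59 (2013).

\end{thebibliography}

\end{document}
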